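\documentclass[final]{siamltex}
\usepackage{amsfonts,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Global Dynamics of the Budyko Energy Balance Model without a Slow Ice Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Widiasih coupled Budyko's energy balance model to an ice line that responds to temperature at a rate $\epsilon$, and obtained a locally attracting one dimensional invariant manifold for small $\epsilon$. We prove that in continuous time such a manifold exists for every $\epsilon>0$ and all values of the other parameters, and that it attracts all orbits exponentially. In discrete time some restriction on $\epsilon$ is necessary. There we prove global attraction in an explicit range of $\epsilon$ and, for a steep albedo, up to a threshold whose constant is optimal. In all these cases every orbit that stays in the physical region converges to an equilibrium.
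\end{abstract}

\section{Introduction}
Budyko's model \cite{bud} describes the annual mean temperature of a planet as a function of latitude. Its nonlinearity is the ice albedo feedback: a larger ice cap reflects more sunlight, and the resulting cooling favors more ice. Widiasih \cite{wid} made the edge of the cap, the \emph{ice line}, a dynamic variable. Its velocity is $\epsilon$ times the difference between the local temperature and a critical temperature. Her main theorem says that for small $\epsilon$ the resulting infinite dimensional map has a locally attracting invariant curve, parametrized by the ice line.

The goal of this paper is to find out whether this reduction to one dimension depends on the ice being slow. For the differential equation it does not: the reduction holds for every $\epsilon$, and it is global. For the map it can be destroyed by period doubling. We show that, as the albedo becomes steep, it holds asymptotically up to the first value of $\epsilon$ at which period doubling can occur.

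The proof in \cite{wid} gets existence and attraction together from a contraction. We treat them separately. The curve comes from a fixed point argument that uses positivity. An energy estimate then shows that every orbit spends all but a bounded amount of time near equilibria, so transverse contraction is needed only there.

Section \ref{back} describes the model and earlier work. Section \ref{pf} states the results and proves the positive ones. Section \ref{bif} proves optimality and treats the standard parameters. Section \ref{dir} discusses what remains open.

\section{Background}\label{back}

\subsection{The model}
Let $y\in I=[0,1]$ be the sine of the latitude. A temperature profile is an element $T$ of $X=C(I)$, with the sup norm, and $\overline T=\int_0^1T\,dy$. The insolation distribution, and the albedo when the ice line is at $x$, are those of \cite{wid}:
\[
s(y)=1.241-0.723y^2,\qquad
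\alpha(x,y)=\frac{\alpha_1+\alpha_2}2+\frac{\alpha_2-\alpha_1}2\tanh M(y-x),
\]
with $0\le\alpha_1<\alpha_2\le1$. With the ice line at $\eta$, the rate of change of $T$ is
\[
R^{-1}\big(Qs(y)(1-\alpha(\eta,y))-(A+BT)-C(T-\overline T)\big).
\]
The parameters $Q,A,B,C,R,M$ are positive. Put
\[
k=\frac{B+C}R,\quad \beta=\frac BR,\quad c=\frac CR,\quad a=1-k,\quad b=1-\beta,\quad J=\frac{Q(\alpha_2-\alpha_1)}R .
\]
Let $Lu=au+c\overline u$, and for $x\in\R$ define $f(x)=f(x,\cdot)\in X$ by
\begin{equation}\label{f}
f(x,y)=\frac{Qs(y)(1-\alpha(x,y))-A}{R}=f(y,y)+\frac J2s(y)\tanh M(x-y).
\end{equation}
Given $\epsilon>0$ and a critical temperature $T_c\in\R$, the \emph{Budyko map} is
\begin{equation}\label{map}
T_{n+1}=LT_n+f(\eta_n),\qquad \eta_{n+1}=\eta_n+\epsilon(T_n(\eta_n)-T_c),
\end{equation}
and the \emph{Budyko flow} is
\begin{equation}\label{flow}
\dot T=(L-1)T+f(\eta),\qquad \dot\eta=\epsilon(T(\eta)-T_c).
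\end{equation}
For the map we always assume $a>0$, as in \cite{wid}. For the flow we do not. Also as in \cite{wid}, an orbit is followed for as long as its ice line lies in $I$. An orbit of the flow means any $C^1$ solution; uniqueness of solutions is never used. The operators
\begin{equation}\label{powers}
L^ju=a^ju+(b^j-a^j)\overline u,\qquad e^{t(L-1)}u=e^{-kt}u+(e^{-\beta t}-e^{-kt})\overline u
\end{equation}
are positive, with norms $b^j$ and $e^{-\beta t}$, in the respective settings.

\subsection{The equilibrium profiles}
For a frozen ice line $x$ the equilibrium profile is $T^*(x)=(1-L)^{-1}f(x)$. Set $F(x)=\overline{f(x)}$, $\rho=F'$, $\gamma=1/\beta-1/k$, and
\[
h(x)=T^*(x)(x)-T_c=f(x,x)/k+\gamma F(x)-T_c .
\]
The equilibria of both systems are the points $[T^*(x),x]$ with $x\in E=\{x\in I:h(x)=0\}$. The set $E$ is finite, because $h$ is a nonconstant quadratic plus a bounded real analytic function on $\R$.

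We measure $\epsilon$ against the largest slope of an equilibrium profile,
\[
\ell=\sup_{x\in\R}\Lip T^*(x)=k^{-1}\sup_{\R\times I}|\partial_yf| .
\]
Since $s'\le0$, differentiating \eqref{f} gives
\begin{equation}\label{slopes}
0<\partial_xf\le-\partial_yf\le k\ell,\qquad \ell_0:=\frac{Js(0)M}{2k}\le\ell\le\ell_0+\frac{1.446\,Q}{B+C},
\end{equation}
\begin{equation}\label{rho}
\tfrac12Js(1)\big(\tanh Mx+\tanh M(1-x)\big)\le\rho(x)\le Js(0).
\end{equation}
In particular $\rho\ge\frac12Js(1)\tanh M$ on $I$.

\subsection{Earlier results}
The main theorem of \cite{wid} concerns the map and is proved by Hadamard's graph transform. For the standard parameters its smallness condition forces $\epsilon<2\cdot10^{-4}$, and attraction is asserted for profiles with a fixed bound on their norm and slope. A continuous time version is anticipated there without proof.

Walsh and Widiasih \cite{ww} carried the reduction over to other variants of the model, including the Jormungand albedo. McGehee and Widiasih \cite{mw} obtained an invariant curve for a five dimensional approximation. Walsh \cite{walsh1,walsh2} treated finite Legendre approximations with diffusive transport. Pavlyukevich and Ritsch \cite{pr} identified the limit $\epsilon\to0$ of a stochastic version. These reductions rest on a slow ice line, and we know of no earlier result for the infinite dimensional system without that assumption.

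\section{The Main Result, its Corollaries and their Proofs}\label{pf}

\subsection{Statements}

\begin{definition}\label{att}
The graph of a Lipschitz map $\Phi:I\to X$ is a \emph{globally attracting invariant manifold with rate} $\theta<1$ if every orbit satisfies
\begin{equation}\label{decay}
\|T_t-\Phi(\eta_t)\|\le K\theta^{\,t}\,\|T_0-\Phi(\eta_0)\|
\end{equation}
for as long as its ice line lies in $I$. Here $t$ is the discrete or continuous time, and $K$ depends only on the parameters and on a bound for $\|T_0\|$.
\end{definition}

Inequality \eqref{decay} includes the invariance statement of \cite{wid}: an orbit that starts on the graph stays there until its ice line leaves $I$.

\begin{theorem}[Main result]\label{main}
\begin{enumerate}
\item \textbf{The flow.} For all parameter values and every $\epsilon>0$, the flow \eqref{flow} has a globally attracting invariant manifold with rate $e^{-B/R}$.
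\item \textbf{The map.} The map \eqref{map} has a globally attracting invariant manifold with rate $\theta=\max\{b,\epsilon\ell-a\}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M\ge5$ and $\epsilon\ell\cdot\max\{1,\;0.7(1+k)+3/M\}<1$;
\item[(b)] $\epsilon\ell\le1+a-\delta$ and $M\ge M_0$. Here $\delta>0$ is arbitrary, and $M_0$ depends only on $\delta$ and on the parameters other than $\epsilon$ and $M$.
\end{enumerate}
\item \textbf{Optimality.} Fix $\delta>0$ and the parameters other than $\epsilon,M,T_c$. There are $T_c$ and $M_1$ such that, whenever $M\ge M_1$ and $\epsilon\ell\ge1+a+\delta$, the map has an equilibrium near which no graph is attracting. That is, \eqref{decay} fails for every Lipschitz $\Phi$ and every $\theta<1$, even among orbits confined to an arbitrarily small neighborhood of that equilibrium.
\end{enumerate}
In parts 1 and 2, every orbit whose ice line never leaves $I$ converges to an equilibrium.
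\end{theorem}

The first corollary shows that the classical slope criterion for stability (cf.\ \cite{cn}) is valid in the whole range.

\begin{corollary}\label{slope}
In parts 1 and 2 the manifold contains every equilibrium, and the ice line moves on it in the direction given by the sign of $h$. An equilibrium with ice line $x$ is linearly stable if $h'(x)<0$, and has exactly one unstable direction if $h'(x)>0$. The part of the manifold between any two equilibria is unique.
\end{corollary}

One may also stop the ice line at the equator and the pole, as in \cite{wid,bwm}. Let $\pi:\R\to I$ be the nearest point projection. For the map, replace $\eta_{n+1}$ by $\pi\eta_{n+1}$. For the flow, set $\dot\eta=0$ when $\eta\in\{0,1\}$ and the velocity points out of $I$, and allow absolutely continuous solutions.

\begin{corollary}\label{stopped}
Under the hypotheses of part 1 or 2, every orbit of the stopped system converges to some $[T^*(x),x]$. Either $x\in E$, or $x=0$ and $h(0)<0$ (snowball), or $x=1$ and $h(1)>0$ (ice free).
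\end{corollary}

\begin{corollary}\label{table}
Take the parameters of \cite{wid}: $Q=343$, $A=202$, $B=1.9$, $C=3.04$, $R=12.6$, $\alpha_1=0.32$, $\alpha_2=0.62$, $M=25$, $T_c=-10$. The map has a globally attracting invariant manifold if $\epsilon\le2.7\cdot10^{-3}$, and has none if $\epsilon\ge5.2\cdot10^{-3}$.
\end{corollary}

Below, $K$ denotes a constant that may change from line to line. In case (b) we take $M_0\ge5$.

\subsection{Construction of the manifold}
Let $\Lambda=2M+3$ and
\[
\mathcal K=\{u\in X:\ 0\le u(y)\le e^{\Lambda|y-y'|}u(y')\text{ for all }y,y'\in I\}.
\]
This closed convex cone contains the positive constants, so $L\mathcal K\subset\mathcal K$ when $a>0$. Since $|s'/s|<3$, it contains $\partial_xf(x)$, and hence $f(x)-f(x')$ for $x\ge x'$. Its elements satisfy
\begin{equation}\label{harnack}
\min u\ge e^{-\Lambda}\|u\|,\qquad \Lip u\le\Lambda\|u\| .
\end{equation}
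Following \cite{wid}, we construct the graph over the whole real line.

\begin{definition}
A bounded Lipschitz map $\Phi:\R\to X$ is \emph{admissible} if $\Phi(x)-\Phi(x')\in\mathcal K$ for $x\ge x'$, and the function $v(x)=\epsilon(\Phi(x)(x)-T_c)$ on $I$ has a bounded Lipschitz extension to $\R$ with the following property.

For the map: $g=\mathrm{id}+v$ is an increasing homeomorphism of $\R$, and $\Phi(gx)=L\Phi(x)+f(x)$ for all $x$.

For the flow: $\frac d{dt}\Phi(g^tx)=(L-1)\Phi(g^tx)+f(g^tx)$ for all $x$ and $t$, where $g^t$ is the flow of $v$.
\end{definition}

\begin{lemma}\label{exist1}
An admissible $\Phi$ exists for the map if $\epsilon\ell<1$, and for the flow for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Consider the map first. Choose $K_*$ so large that
\begin{equation}\label{Kstar}
k\ell\le K_*(1-\epsilon\ell),\qquad k\ell\le\epsilon K_*(e^{-\Lambda}K_*-\ell).
\end{equation}
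Let $\mathcal G$ be the set of $K_*$-Lipschitz maps $\Phi:\R\to X$ with increments in $\mathcal K$, such that $\|\Phi(x)\|\le\sup|f|/\beta$ and $\Lip(\Phi(x))\le\ell$ for all $x$. It is nonempty, convex, and compact for locally uniform convergence.

For $\Phi\in\mathcal G$ put $g(x)=x+\epsilon(\Phi(x)(\pi x)-T_c)$. Let $x>x'$ and $t=\|\Phi(x)-\Phi(x')\|/(x-x')\in[0,K_*]$. By \eqref{harnack},
\[
\frac{g(x)-g(x')}{x-x'}\ge1-\epsilon\ell+\epsilon e^{-\Lambda}t .
\]
So $g$ is an increasing homeomorphism, and $\tilde\Phi(gx)=L\Phi(x)+f(x)$ defines the graph transform $\tilde\Phi$. Its increments lie in $\mathcal K$, and the two bounds on profiles persist because $b+\beta=a+k=1$. It is $K_*$-Lipschitz provided
\[
bt+k\ell\le K_*(1-\epsilon\ell+\epsilon e^{-\Lambda}t)\qquad(0\le t\le K_*).
\]
This inequality is affine in $t$ and holds at both ends by \eqref{Kstar}. The transform is continuous, since $g-\mathrm{id}$ is uniformly bounded and $g^{-1}$ is uniformly Lipschitz. The Schauder--Tychonoff theorem gives a fixed point, which is admissible.

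For the flow, apply this with $(R,\epsilon)$ replaced by $(R/\tau,\tau\epsilon)$, where $\tau$ is small. This is the Euler scheme with step $\tau$. The numbers $\ell$, $\Lambda$ and $\sup|f|/\beta$ do not change, and one $K_*$ satisfies \eqref{Kstar} for all small $\tau$. So the fixed points $\Phi_\tau$ lie in one compact set, and converge to some $\Phi$ along a sequence $\tau\to0$. Then $(g_\tau-\mathrm{id})/\tau$ converges locally uniformly to the Lipschitz function $v(x)=\epsilon(\Phi(x)(\pi x)-T_c)$, and $g_\tau^{\lfloor t/\tau\rfloor}x\to g^tx$ locally uniformly in $t$. Sum the identity
\[
\Phi_\tau(g_\tau x)-\Phi_\tau(x)=\tau\big((L-1)\Phi_\tau(x)+f(x)\big)
\]
along an orbit of $g_\tau$ and pass to the limit. This gives the required equation in integral form.
\end{proof}

When $\epsilon\ell>1$ this argument no longer shows that $g$ is increasing. We solve instead for the velocity of the ice line along its past, comparing with motion at constant speed. The next lemma expresses the linear stability of such motions. Its last step is the usual method of frozen coefficients (cf.\ \cite{desoer}).

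Fix $\kappa_*\in(0,1-a^2)$, and let $\mathcal P$ be the set of power series
\[
P(z)=1+\sum_{j\ge1}\sigma_j(z+\dots+z^j),\qquad \sigma_1\ge\sigma_2\ge\dots\ge0,\quad\sigma_j\le\kappa_*a^{j-1}.
\]
Given $\mu>1$, we use the norm $\sum|p_i|\mu^i$ for a series $\sum p_iz^i$, and put $\|d\|_*=\sup_{n\le0}\mu^n|d_n|$ for a sequence $(d_n)_{n\le0}$. The operator \emph{with rows} $P_n=\sum_ip_{n,i}z^i$ is $(\mathcal Ad)_n=\sum_{i\ge0}p_{n,i}d_{n-i}$. Its norm is at most $\sup_n\|P_n\|$, both for $\|\cdot\|_\infty$ and for $\|\cdot\|_*$.

\begin{lemma}\label{inverse}
There are $\mu>1$ with $b\mu^2<1$, $\delta_1>0$ and $K$ with the following property. Suppose that $P_n^0\in\mathcal P$ and $\|P_n-P_n^0\|+\|P^0_n-P^0_{n-1}\|\le\delta_1$ for all $n\le0$. Then the operator $\mathcal A$ with rows $P_n$ has an inverse of norm at most $K$, for each of the two norms.
\end{lemma}

\begin{proof}
We first show that no $P\in\mathcal P$ vanishes on the unit circle. We have $P(1)\ge1$ and
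\[
P(-1)=1-\sum_{j\text{ odd}}\sigma_j\ge1-\frac{\kappa_*}{1-a^2}>0 .
\]
If $z=e^{i\vartheta}$ and $\sin\vartheta>0$, the classical sine sums of Fej\'er and Luk\'acs give
\begin{align*}
\operatorname{Im}P(z)&=\sum_{m\ge1}(\sigma_m-\sigma_{m+1})\sum_{j=1}^m(m+1-j)\sin j\vartheta\\
&=\sum_{m\ge1}(\sigma_m-\sigma_{m+1})\frac{(m+1)\sin\vartheta-\sin(m+1)\vartheta}{2-2\cos\vartheta}.
\end{align*}
This is positive unless $P\equiv1$. The lower half circle follows by conjugation. Since $\mathcal P$ is convex and contains $1$, the argument principle excludes zeros in the closed unit disc.

The family $\mathcal P$ is compact for locally uniform convergence in $|z|<1/a$. So there is $\mu>1$, with $b\mu^2<1$, such that $1/P$ is uniformly bounded on $|z|\le\mu^2$. The $m$-th coefficients of $P$ and $1/P$ are then $O(\mu^{-2m})$, uniformly on $\mathcal P$.

Let $\mathcal A^0$ have rows $P_n^0$, and let $\mathcal B$ have rows $1/P_n^0=\sum_mq_{n,m}z^m$. Row $n$ of $\mathcal B\mathcal A^0-1$ is $\sum_mq_{n,m}z^m(P^0_{n-m}-P^0_n)$, of norm at most $K\delta_1\sum_m m\mu^{-m}$. The same bound holds for $\mathcal A^0\mathcal B-1$, because $\|1/P-1/P'\|\le K\|P-P'\|$ for $P,P'\in\mathcal P$. For small $\delta_1$, both $\mathcal{AB}$ and $\mathcal{BA}$ are therefore within $1/2$ of the identity.
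\end{proof}

By \eqref{powers}, for any sequence $(x_n)_{n\le0}$ with $x_0\in I$,
\begin{align}
\Big(\sum_{j\ge1}L^{j-1}f(x_{-j})\Big)(x_0)-T_c={}&h(x_0)-\frac J2s(x_0)\sum_{j\ge1}a^{j-1}\tanh M(x_0-x_{-j})\notag\\
&-\sum_{j\ge1}(b^{j-1}-a^{j-1})\big(F(x_0)-F(x_{-j})\big).\label{memory}
\end{align}

\begin{lemma}\label{exist2}
In case (b), an admissible $\Phi$ exists if $M_0$ is large enough.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $M$ and $\epsilon$. Put
\[
\kappa(x)=\tfrac12\epsilon MJs(\pi x),\qquad H(x)=\epsilon Mh(\pi x).
\]
By \eqref{slopes}, $\epsilon M$ is bounded and $\kappa\le\kappa_*:=k(1+a-\delta)<1-a^2$. By \eqref{rho}, the functions $\kappa,H,F$ are uniformly bounded and uniformly Lipschitz. Let $V^0(x)$ be the solution of
\[
V+\kappa(x)\sum_{j\ge1}a^{j-1}\tanh(jV)=H(x).
\]
The left side has derivative at least $1$ in $V$. So $V^0$ is uniformly Lipschitz, and $|V^0|\le|H|\le K_0-1$ for some constant $K_0$.

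Call a sequence $\mathbf x=(x_n)_{n\le0}$ \emph{slow} if $|x_n-x_{n-1}|\le K_0/M$ for all $n$. For slow $\mathbf x$ and bounded $V=(V_n)_{n\le0}$, define
\begin{align*}
\mathcal N_n(V,\mathbf x)={}&V_n+\kappa(x_n)\sum_{j\ge1}a^{j-1}\tanh(V_{n-1}+\dots+V_{n-j})-H(x_n)\\
&+\epsilon M\sum_{j\ge1}(b^{j-1}-a^{j-1})\big(F(x_n)-F(x_{n-j})\big).
\end{align*}
At $V^0(\mathbf x)=(V^0(x_n))_n$ we have $\|\mathcal N\|_\infty=O(1/M)$. The derivative $D_V\mathcal N$ is uniformly Lipschitz in $V$, and has rows
\[
1+\kappa(x_n)\sum_{j\ge1}a^{j-1}\sech^2(V_{n-1}+\dots+V_{n-j})\,(z+\dots+z^j).
\]
If $\|V-V^0(\mathbf x)\|_\infty\le\delta_2$, row $n$ is within $O(\delta_2+1/M)$ of the element of $\mathcal P$ with $\sigma_j=\kappa(x_n)a^{j-1}\sech^2(jV^0(x_n))$. That element changes by $O(1/M)$ when $n$ changes by one. Fix a small $\delta_2\le1$ and take $M$ large. By Lemma \ref{inverse},
\[
V\mapsto V-D_V\mathcal N(V^0(\mathbf x),\mathbf x)^{-1}\mathcal N(V,\mathbf x)
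\]
is a contraction of this $\delta_2$-ball into itself. So $\mathcal N(\cdot,\mathbf x)$ has a unique zero $V(\mathbf x)$ in the ball. By uniqueness,
\begin{equation}\label{shift}
V_n(\mathbf x)=V_0\big((x_{n+m})_{m\le0}\big).
\end{equation}

Let $\mathbf x,\mathbf x'$ be any two slow sequences, with zeros $V,V'$. Then
\[
\mathcal A(V-V')=\mathcal N(V',\mathbf x')-\mathcal N(V',\mathbf x),\qquad \mathcal A=\int_0^1D_V\mathcal N(tV+(1-t)V',\mathbf x)\,dt .
\]
Lemma \ref{inverse} applies to $\mathcal A$ in the same way, now with
\[
\sigma_j=\kappa(x_n)a^{j-1}\int_0^1\sech^2\big(jtV^0(x_n)+j(1-t)V^0(x_n')\big)\,dt .
\]
Also $\|\mathcal N(V',\mathbf x')-\mathcal N(V',\mathbf x)\|_*\le K\|\mathbf x-\mathbf x'\|_*$, since $b\mu<1$. Hence
\begin{equation}\label{lipV}
|V_0(\mathbf x)-V_0(\mathbf x')|\le K_1\|\mathbf x-\mathbf x'\|_* .
\end{equation}

Take $M$ so large that $1-K_1/M\ge1/\mu$. Consider the maps $g:\R\to\R$ with $|g-\mathrm{id}|\le K_0/M$ and $\Lip(g-\mathrm{id})\le K_1/M$. They form a convex set, compact for locally uniform convergence. Each is an increasing homeomorphism with $\Lip g^{-1}\le\mu$ and slow backward orbits. By \eqref{lipV}, the map
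\[
\hat g(x)=x+M^{-1}V_0\big((g^nx)_{n\le0}\big)
\]
lies in the same set. It depends continuously on $g$, because termwise convergence of slow sequences implies convergence in $\|\cdot\|_*$. By the Schauder--Tychonoff theorem, $\hat g=g$ for some $g$.

Put $\Phi(x)=\sum_{j\ge1}L^{j-1}f(g^{-j}x)$. This map is bounded, has increments in $\mathcal K$, and is Lipschitz because $b\mu<1$. It satisfies $\Phi(gx)=L\Phi(x)+f(x)$. Along the backward orbit of $x$, \eqref{shift} gives $V_n=M(g^{n+1}x-g^nx)$. For $x\in I$, the equation $\mathcal N_0=0$ and \eqref{memory} then give $g(x)-x=\epsilon(\Phi(x)(x)-T_c)$.
\end{proof}

\subsection{The energy estimate}
Eliminating $T$ leaves a Volterra equation for the ice line. We estimate it with two familiar devices: a memory energy of Levin--Nohel type \cite{ln}, and kernels of positive type \cite{staffans}. The point is that the single multiplier $\frac d{dt}F(\eta)$ suits both. Write $\Delta_n=\eta_{n+1}-\eta_n$ and $d_t=\|T_t-T^*(\eta_t)\|$.

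\begin{lemma}\label{energy}
Assume the hypotheses of part 1 or 2, with $M_0$ large enough. Along any orbit segment with ice line in $I$,
\[
\int\big(\dot\eta^2+h(\eta)^2\big)\,dt\le K,\qquad\text{respectively}\qquad\sum_n\big(\Delta_n^2+h(\eta_n)^2\big)\le K,
\]
where $K$ depends only on the parameters and a bound for $\|T_0\|$. If the segment is infinite, then $d_t\to0$.
\end{lemma}

\begin{proof}
It is enough to bound $\int\dot\eta^2$ or $\sum\Delta_n^2$. Indeed,
\[
d_t\le e^{-\beta t}d_0+K\int_0^te^{-\beta(t-\tau)}|\dot\eta_\tau|\,d\tau,\qquad d_{n+1}\le bd_n+K|\Delta_n| .
\]
So $d$ then obeys a bound of the same kind and tends to $0$. Finally $|h(\eta)|$ is at most $d+|\dot\eta|/\epsilon$, respectively $d_n+|\Delta_n|/\epsilon$.

We extend the ice line to negative times by the constant $\eta_0$, and define
\[
W(x,y)=\int_x^y\rho(\zeta)\big(f(\zeta,\zeta)-f(x,\zeta)\big)\,d\zeta\qquad(x,y\in I).
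\]
Since $\partial_xf>0$, we have $W\ge0$.

\emph{The flow.} Variation of constants gives
\[
T_t=\int_0^\infty e^{\tau(L-1)}f(\eta_{t-\tau})\,d\tau+e^{t(L-1)}(T_0-T^*(\eta_0)).
\]
By \eqref{powers}, it follows that
\begin{equation}\label{volterra}
T_t(\eta_t)-T_c=h(\eta_t)-D_t-Z_t+O(e^{-\beta t}),
\end{equation}
where
\begin{align*}
D_t&=\int_0^\infty e^{-k\tau}\big(f(\eta_t,\eta_t)-f(\eta_{t-\tau},\eta_t)\big)\,d\tau,\\
Z_t&=\int_0^\infty(e^{-\beta\tau}-e^{-k\tau})\big(F(\eta_t)-F(\eta_{t-\tau})\big)\,d\tau .
\end{align*}
Multiply \eqref{volterra} by $\xi=\rho(\eta)\dot\eta$ and integrate over $[0,t_1]$. The integral of $\xi h(\eta)$ equals $\int_{\eta_0}^{\eta_{t_1}}\rho h$, which is bounded. The error term contributes a bounded amount, since $T$, and hence $\xi$, is bounded. The function
\[
\mathcal E_t=\int_{-\infty}^te^{-k(t-\tau)}W(\eta_\tau,\eta_t)\,d\tau\ge0
\]
satisfies $\mathcal E_0=0$ and $\xi D=\dot{\mathcal E}+k\mathcal E$. Thus $\int_0^{t_1}\xi D\ge0$. Next, $Z_t=\int_0^\infty G(\tau)\xi_{t-\tau}\,d\tau$ with $G(\tau)=e^{-\beta\tau}/\beta-e^{-k\tau}/k$, and
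\[
\int_0^\infty G(\tau)\cos\omega\tau\,d\tau=\frac1{\beta^2+\omega^2}-\frac1{k^2+\omega^2}\ge0 .
\]
Plancherel's theorem, applied to $\xi\mathbf 1_{[0,t_1]}$, gives $\int_0^{t_1}\xi Z\ge0$. Hence $\epsilon^{-1}\int_0^{t_1}\rho(\eta)\dot\eta^2\le K$, and $\rho$ is bounded below on $I$.

\emph{The map, case (a).} Sums over $n$ run over $0\le n<n_1$, where $\eta_0,\dots,\eta_{n_1}\in I$. Put
\[
\xi_n=F(\eta_{n+1})-F(\eta_n),\qquad S_n(y)=\sum_{j\ge1}a^{j-1}f(\eta_{n-j},y)-T_c,
\]
\[
Z_n=\sum_{j\ge1}(b^{j-1}-a^{j-1})\big(F(\eta_n)-F(\eta_{n-j})\big)=\sum_{i\ge1}G_i\xi_{n-i},\qquad G_i=\frac{b^{i-1}}\beta-\frac{a^{i-1}}k .
\]
Since $T_n=\sum_{j\ge1}L^{j-1}f(\eta_{n-j})+L^n(T_0-T^*(\eta_0))$, we have
\begin{equation}\label{volterra2}
T_n(\eta_n)-T_c=S_n(\eta_n)+\big(\gamma F(\eta_n)-Z_n\big)+O(b^n).
\end{equation}
We multiply by $\xi_n$ and sum.

For $M\ge5$, \eqref{rho} gives $\max_I\rho/\min_I\rho<4.8<(0.7/0.3)^2$. Comparing the positive and negative parts of $\int_0^1(t-0.7)\rho(\eta_n+t\Delta_n)\,dt$ shows that
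\[
0\le m_n:=\int_{\eta_n}^{\eta_{n+1}}\rho(y)(y-\eta_n)\,dy\le0.7\,\xi_n\Delta_n .
\]
Let $U_n(y)=\sum_{j\ge1}a^{j-1}W(\eta_{n-j},y)\ge0$. Then $\rho S_n=\rho\,(f(y,y)/k-T_c)-U_n'$ and $\Lip S_n\le\ell$. Therefore
\[
\xi_nS_n(\eta_n)\le\int_{\eta_n}^{\eta_{n+1}}\rho(y)\Big(\frac{f(y,y)}k-T_c\Big)dy-U_n(\eta_{n+1})+U_n(\eta_n)+\ell m_n .
\]
Moreover $U_0(\eta_0)=0$, and by \eqref{slopes},
\[
U_{n+1}(\eta_{n+1})=aU_n(\eta_{n+1})+W(\eta_n,\eta_{n+1})\le U_n(\eta_{n+1})+k\ell m_n .
\]
Telescoping gives
\begin{equation}\label{local}
\sum\xi_nS_n(\eta_n)\le K+0.7(1+k)\ell\sum\xi_n\Delta_n .
\end{equation}

Next, $\sum\xi_nF(\eta_n)\le K-\frac12\sum\xi_n^2$. By Parseval's identity,
\[
\sum\xi_n\big(\gamma F(\eta_n)-Z_n\big)\le K+\max_{|z|=1}\Gamma(z)\sum\xi_n^2,\qquad\Gamma(z)=-\frac\gamma2-\operatorname{Re}\sum_{i\ge1}G_iz^i .
\]
With $t=|z-1|^2$, summing the geometric series gives
\[
2\Gamma=\frac{2+k-t}{k^2+at}-\frac{2+\beta-t}{\beta^2+bt}
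=\frac{c\,[(2-t)(t-k-\beta)+t-k\beta]}{(k^2+at)(\beta^2+bt)} .
\]
The square bracket is at most $3(\beta^2+bt)$, because the difference equals
\[
(t-k/2-2\beta)^2+2(k+\beta)-k^2/4-k\beta-\beta^2,
\]
and $0<\beta<k<1$. So $\Gamma\le3/(2k)$. By \eqref{slopes} and \eqref{rho}, $\xi_n^2\le(2k\ell/M)\xi_n\Delta_n$. Together with \eqref{volterra2} and \eqref{local}, this yields
\[
\Big(\frac1\epsilon-0.7(1+k)\ell-\frac{3\ell}M\Big)\sum\xi_n\Delta_n\le K .
\]
The first factor is positive by hypothesis, and $\xi_n\Delta_n\ge\Delta_n^2\min_I\rho$.

\emph{The map, case (b).} Extend the ice line beyond $n_1$ by the constant $\eta_{n_1}$. We claim that
\begin{equation}\label{sharp}
\sum_n\Delta_n\sum_{j\ge1}a^{j-1}\tanh M(\eta_n-\eta_{n-j})\ge-\frac M{1-a^2}\sum_n\Delta_n^2 .
\end{equation}
Let $\Omega(x)=M^{-1}\log\cosh Mx$ and $\Omega_j=\sum_{n\in\mathbb Z}\Omega(\eta_{n+j}-\eta_n)$. Since $\Omega''\le M$, the left side of \eqref{sharp} is at least
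\begin{equation}\label{taylor}
\sum_{j\ge1}a^{j-1}(\Omega_{j+1}-\Omega_j)-\frac M{2(1-a)}\sum\Delta_n^2 .
\end{equation}
The Fourier transform of $\sech^2$ is positive. Integrating twice gives the Schoenberg representation
\[
\Omega(x-x')=\int_0^\infty|e^{i\omega x}-e^{i\omega x'}|^2\,d\sigma(\omega)
\]
with a positive measure $\sigma$. Apply Parseval's identity to the finitely supported sequence $e^{i\omega\eta_{n+1}}-e^{i\omega\eta_n}$ and to its sums over $j$ consecutive indices, and integrate in $\omega$. This gives a positive measure $\nu$ on the circle, independent of $j$ and of mass $\Omega_1$, such that
\[
\Omega_j=\int\frac{1-\cos j\vartheta}{1-\cos\vartheta}\,d\nu(\vartheta).
\]
Consequently
\[
\sum_{j\ge1}a^{j-1}(\Omega_{j+1}-\Omega_j)=\int\frac{1-a+2\cos\vartheta}{1-2a\cos\vartheta+a^2}\,d\nu\ge-\frac{\Omega_1}{1+a}\ge-\frac M{2(1+a)}\sum\Delta_n^2 .
\]
With \eqref{taylor}, this proves \eqref{sharp}.

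Now express $T_n(\eta_n)-T_c$ by \eqref{memory}, up to $O(b^n)$, multiply by $\Delta_n/s(\eta_n)$, and sum. The terms containing $h$ form a Riemann sum for $h/s$, whose Lipschitz constant is bounded independently of $M$. Also $|Z_n|\le Js(0)\sum_iG_i|\Delta_{n-i}|$. So the terms containing $h$, $Z_n$ and the error contribute at most $K+K_2\sum\Delta_n^2$, with $K_2$ independent of $M$, $\epsilon$ and the orbit. By \eqref{sharp} and \eqref{slopes},
\[
\Big(\frac1\epsilon-\frac\ell{1+a}-K_2s(0)\Big)\sum\Delta_n^2\le K .
\]
Since $1/\epsilon-\ell/(1+a)\ge\delta\ell/4$, the first factor is positive for large $M$.
\end{proof}

\subsection{The manifold near an equilibrium}
Fix $x_*\in E$ and put
\[
p=-\partial_yf(x_*,x_*)/k,\qquad q=\partial_xf(x_*,x_*),\qquad r=\rho(x_*).
\]
Then $r>0$ and $0<q\le kp\le k\ell$. The linearized map is
\[
\mathbb A(u,e)=\big(Lu+e\,\partial_xf(x_*),\ e+\epsilon(u(x_*)-pe)\big),
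\]
and the linearized flow has generator $\mathbb A-1$. On the subspace $u(x_*)=\overline u=e=0$, the operator $\mathbb A$ is multiplication by $a$. On the three dimensional quotient its characteristic polynomial is $(\lambda-a)(\lambda-b)\chi(\lambda)$, where
\begin{align*}
\chi(\lambda)&=\lambda-1+\epsilon p-\frac{\epsilon q}{\lambda-a}-\frac{\epsilon rc}{(\lambda-a)(\lambda-b)}\\
&=\lambda-1+\epsilon p-\frac{\epsilon(q-r)}{\lambda-a}-\frac{\epsilon r}{\lambda-b}.
\end{align*}
The function $\chi$ increases on $(b,\infty)$ and has one zero $\lambda_1$ there. Since $\chi(1)=-\epsilon h'(x_*)$,
\begin{equation}\label{sign}
\lambda_1-1\text{ has the sign of }h'(x_*).
\end{equation}
If $M\ge5$, then $q\ge\frac52Js(1)>Js(0)\ge r$. In that case $\chi$ increases between its poles, and its other zeros satisfy $\lambda_3<a<\lambda_2<b$.

The operator $(\lambda_1-L)^{-1}$ is positive. Put
\[
\psi_*=(\lambda_1-L)^{-1}\partial_xf(x_*)>0,\qquad Nu=Lu-\epsilon u(x_*)\psi_* .
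\]
In the coordinates $(\tilde u,e)=(u-e\psi_*,e)$, the operator $\mathbb A$ becomes
\begin{equation}\label{triangular}
(\tilde u,e)\mapsto\big(N\tilde u,\ \lambda_1e+\epsilon\tilde u(x_*)\big).
\end{equation}

\begin{lemma}\label{spec}
The spectrum of $N$ lies in $\operatorname{Re}\lambda<b$. If $a>0$, $M\ge5$ and $\epsilon\ell<1+a$, its spectral radius is less than both $\lambda_1$ and $\theta=\max\{b,\epsilon\ell-a\}$. These statements hold on $X$ and on the H\"older space $Y=C^{1/2}(I)$.
\end{lemma}

\begin{proof}
On either space, the spectrum consists of $a$ and the eigenvalues of the matrix
\[
\begin{pmatrix}a-\epsilon\psi_*(x_*)&c\\-\epsilon\overline{\psi_*}&b\end{pmatrix},
\]
by which $N$ acts on $(u(x_*),\overline u)$. After subtracting $b$ times the identity, this matrix has negative trace and positive determinant. This proves the first statement.

For the second, the two eigenvalues are $\lambda_2$ and $\lambda_3$. So it suffices to show $\chi(-t)<0$ for $t=\theta$ and $t=\lambda_1$. For $t>0$,
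\[
\chi(-t)<-t-1+\epsilon p+\frac{\epsilon q}{t+a}.
\]
At $t=\theta$ the right side is at most $(1+\theta)(\epsilon\ell/(\theta+a)-1)\le0$. The equation $\chi(\lambda_1)=0$ gives $\epsilon q\le(\lambda_1-1+\epsilon p)(\lambda_1-a)$. So at $t=\lambda_1$ the right side is at most $2\lambda_1(\epsilon p-1-a)/(\lambda_1+a)<0$.
\end{proof}

\begin{lemma}\label{tangent}
Assume the hypotheses of part 1 or 2, and let $\Phi$ be admissible. Then $v$ and $h$ have the same sign at each point of $I$. For $x_*\in E$ we have $\Phi(x_*)=T^*(x_*)$, and
\[
\frac{\Phi(x)-\Phi(x')}{x-x'}\longrightarrow\psi_*\quad\text{in }Y\qquad\text{as }x,x'\to x_*\text{ in }I,\ x\ne x'.
\]
\end{lemma}

\begin{proof}
We treat the map. For the flow, replace sums by integrals, and replace $L^n,\mathbb A^n,N^n,\lambda_1^n$ by $e^{n(L-1)},e^{n(\mathbb A-1)},e^{n(N-1)},e^{n(\lambda_1-1)}$.

Since $\Phi$ is bounded, $\Phi(x)=\sum_{j\ge1}L^{j-1}f(g^{-j}x)$. Let $x\in I$. If $v(x)>0$, the backward orbit of $x$ lies below $x$. Hence $\Phi(x)\le T^*(x)$ and $0<v(x)\le\epsilon h(x)$. Likewise $v(x)<0$ implies $h(x)<0$. If $v(x)=0$, then $\Phi(x)=T^*(x)$ and $h(x)=0$. This proves the first two claims. In particular $g$ fixes $x_*$. Being increasing, each iterate of $g$ or $g^{-1}$ maps points of $I$ close enough to $x_*$ into $I$, even if $x_*$ is an endpoint.

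Let $(u,e)=(\Phi(x)-\Phi(x'),x-x')$, with $x,x'\in I$ tending to $x_*$. By \eqref{harnack}, $\Lip u\le K|e|$ and $\Lip(\Phi(x')-T^*(x_*))\to0$. Hence
\[
\Phi(x)(x)-\Phi(x')(x')=u(x_*)-pe+o(|e|).
\]
Thus the difference of two orbits on the graph near $x_*$ obeys the linearized equation up to $o(|e|)$.

By \eqref{harnack}, the difference quotients of $\Phi$ form a precompact subset of $Y$. Let $\Psi\subset\mathcal K$ be the set of their limit points as $x,x'\to x_*$ in $I$. Take $\psi\in\Psi$, a sequence of pairs that produces it, and $n\ge1$. Apply $g^{-n}$ to these pairs, and pass to a subsequence along which the new quotients converge. We obtain $\psi_n\in\Psi$ and $e_n\in\R$ with
\[
\mathbb A^n(\psi_n,1)=e_n(\psi,1).
\]
The functional $\varphi(u,e)=e+\epsilon((\lambda_1-L)^{-1}u)(x_*)$ satisfies $\varphi\mathbb A=\lambda_1\varphi$, and $1\le\varphi\le K$ on $\Psi\times\{1\}$. So $e_n\ge\lambda_1^n/K$. By \eqref{triangular}, $e_n(\psi-\psi_*)=N^n(\psi_n-\psi_*)$. Lemma \ref{spec} now gives $\|\psi-\psi_*\|\le K\lambda_1^{-n}\|N^n\|\to0$. Hence $\Psi=\{\psi_*\}$.
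\end{proof}

\subsection{Global attraction}

\begin{proof}\textbf{(Theorem \ref{main}, except part 3)}
Take an admissible $\Phi$ from Lemma \ref{exist1} or \ref{exist2}. Let $\delta_3>0$ be less than half the distance between any two points of $E$. Call a time interval $[n,n+1]$ \emph{good} if the ice line stays within $\delta_3$ of one point of $E$ during it, and \emph{bad} otherwise. For the map this refers to $\eta_n$ and $\eta_{n+1}$.

During a bad interval, the ice line either moves by at least $\delta_3/2$ or stays at distance at least $\delta_3/2$ from $E$. Each bad interval therefore contributes at least a fixed positive amount to the quantity in Lemma \ref{energy}. So the number of bad intervals is bounded in terms of $\delta_3$, the parameters and a bound for $\|T_0\|$. Consecutive good intervals belong to the same point of $E$. Since $\delta_3$ is arbitrarily small and $d_t\to0$, an orbit that remains in $I$ converges to an equilibrium.

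We prove \eqref{decay} for the map. Let $u_n=T_n-\Phi(\eta_n)$. Then $\eta_{n+1}=g(\eta_n)+\epsilon u_n(\eta_n)$, and so
\[
u_{n+1}=Lu_n+\Phi(g\eta_n)-\Phi(\eta_{n+1})=Lu_n-\epsilon u_n(\eta_n)\psi^{(n)} .
\]
Here $\psi^{(n)}$ is the difference quotient of $\Phi$ between $g\eta_n$ and $\eta_{n+1}$. If these points coincide, any quotient at nearby points of $I$ will do. The $\psi^{(n)}$ are bounded in $Y$. The function $w_n=u_n-a^nu_0$ satisfies $w_0=0$ and, in the norm of $Y$,
\[
w_{n+1}=Lw_n-\epsilon w_n(\eta_n)\psi^{(n)}+O(a^n\|u_0\|).
\]
So in any one step the quantity $\mathcal Q_n=\|w_n\|_Y+a^n\|u_0\|$ grows by at most a fixed factor.

For $x_*\in E$, Lemma \ref{spec} provides an equivalent norm $|\cdot|$ on $Y$ in which $|N|<\theta$. Evaluation at $\eta$ depends continuously on $\eta$ in the dual norm of $Y$. By Lemma \ref{tangent}, we can therefore fix $\delta_3$ so small that
\[
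|w_{n+1}|\le\theta|w_n|+K_3a^n\|u_0\|
\]
on every good interval belonging to $x_*$. On such intervals $|w_n|+K_3(\theta-a)^{-1}a^n\|u_0\|$ decreases by the factor $\theta$, and this quantity is comparable to $\mathcal Q_n$. There are boundedly many bad intervals, and hence boundedly many runs of good ones. Thus
\[
\|u_n\|\le\mathcal Q_n\le K\theta^n\mathcal Q_0=K\theta^n\|u_0\| .
\]

For the flow, put $u_t=T_t-\Phi(\eta_t)$ and $w_t=u_t-e^{-kt}u_0$. The curves $T_t-e^{-kt}T_0$ and $\Phi(g^tx)$ are $C^1$ in $Y$, and $w_t$ is Lipschitz in $Y$. Since $\eta_{t+\tau}-g^\tau\eta_t=\tau\epsilon u_t(\eta_t)+o(\tau)$, we get, in $Y$,
\[
w_{t+\tau}=w_t+\tau\big((L-1)w_t-\epsilon w_t(\eta_t)\psi+O(e^{-kt}\|u_0\|)\big)+o(\tau)\qquad(\tau\downarrow0).
\]
Here $\psi$ is the difference quotient between $g^\tau\eta_t$ and $\eta_{t+\tau}$. So $\|w_t\|_Y+e^{-kt}\|u_0\|$ grows by at most a fixed factor over any time interval of length at most one.

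By Lemma \ref{spec}, for some $\beta'>\beta$ the formula $|w|=\sup_{t\ge0}e^{\beta't}\|e^{t(N-1)}w\|_Y$ defines an equivalent norm on $Y$. For small $\delta_3$, the upper right derivative on good intervals satisfies
\[
D^+|w_t|\le-\beta|w_t|+K_3e^{-kt}\|u_0\| .
\]
Hence $|w_t|+K_3c^{-1}e^{-kt}\|u_0\|$ decays there at least like $e^{-\beta t}$. We conclude as for the map.
\end{proof}

\begin{proof}\textbf{(Corollary \ref{slope})}
The first statement is in Lemma \ref{tangent}. The second follows from \eqref{sign}, \eqref{triangular} and Lemma \ref{spec}. A point of the manifold between two equilibria has a bounded backward orbit with ice line in $I$. By \eqref{decay}, it lies on every globally attracting invariant manifold.
\end{proof}

\begin{proof}\textbf{(Corollary \ref{stopped})}
In the stopped system, $\Delta_n(T_n(\eta_n)-T_c)\ge\Delta_n^2/\epsilon$, and $\dot\eta\,(T(\eta)-T_c)=\dot\eta^2/\epsilon$ almost everywhere. Each multiplier in the proof of Lemma \ref{energy} is a positive multiple of $\Delta_n$ or $\dot\eta$. So that proof still bounds $\sum\Delta_n^2$ or $\int\dot\eta^2$, and $d_t\to0$.

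The limit points of the ice line therefore form an interval. Suppose it is not a point. Then it contains a nondegenerate compact subinterval of $(0,1)$ on which $h\neq0$. At large times the ice line can move in only one direction there, and in discrete time its steps tend to $0$. Yet it must cross this subinterval infinitely often in both directions, after we shrink it slightly. This is a contradiction.

So $\eta_t\to x$, $T_t\to T^*(x)$ and $T_t(\eta_t)-T_c\to h(x)$. Convergence of $\eta_t$ forces $x=1$ if $h(x)>0$, and $x=0$ if $h(x)<0$.
\end{proof}

\section{Period Doubling and the Standard Parameters}\label{bif}

\subsection{The obstruction}

\begin{lemma}\label{obstruction}
Let $M\ge5$, and let $x_*\in E\cap(0,1)$ satisfy $h'(x_*)>0$ and
\begin{equation}\label{flip}
\epsilon\Big(p+\frac{q-r}{1+a}+\frac r{1+b}\Big)>2 .
\end{equation}
Then no graph is attracting for the map near $[T^*(x_*),x_*]$, in the sense of part 3 of Theorem \ref{main}.
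\end{lemma}

\begin{proof}
By \eqref{sign}, $\lambda_1>1$. Condition \eqref{flip} says that $\chi(-1)>0$, so $\lambda_3<-1$. The rest of the spectrum is $\{a,\lambda_2\}\subset(0,1)$. The map is $C^1$ on $C^1(I)\times(0,1)$.

We use the unstable manifold theorem for $C^1$ maps of a Banach space, not necessarily invertible \cite[\S5]{hps}. It says that any neighborhood of a hyperbolic fixed point contains an embedded disc, tangent to the unstable subspace and of the same dimension, whose points have backward orbits in that neighborhood. Here the disc is two dimensional. If \eqref{decay} held in the neighborhood, applying it to these backward orbits would put the disc in the graph of $\Phi$. Then $\eta$ would be a continuous injective real function on a two dimensional disc, which is impossible.
\end{proof}

\begin{proof}\textbf{(Theorem \ref{main}, part 3)}
Since $s'(0)=0$, \eqref{rho} gives $x_0\in(0,1)$ and $c_0>0$ such that $h'\ge c_0$ on $[0,x_0]$ for all $M\ge5$. Decrease $x_0$ until $(1+a+\delta)s(x_0)>(1+a)s(0)$. As $M\to\infty$, the function $T^*(x)(x)$ converges uniformly. Let $T_c$ be the value of the limit at $x_0/2$. For large $M$, $h$ then has a zero $x_*\in(0,x_0)$.

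By \eqref{f}, \eqref{slopes} and \eqref{rho}, we have $p=\ell s(x_*)/s(0)+O(1)$, $q=kp+O(1)$ and $r=O(1)$. So the left side of \eqref{flip} equals
\[
\epsilon\ell\Big(\frac{2s(x_*)}{(1+a)s(0)}+O(1/M)\Big).
\]
This exceeds $2$ when $M$ is large and $\epsilon\ell\ge1+a+\delta$. Lemma \ref{obstruction} applies.
\end{proof}

\subsection{The standard parameters}

\begin{proof}\textbf{(Corollary \ref{table})}
Here $k=0.3920\ldots$, so $0.7(1+k)+3/M<1.1$. Also
\[
\ell\le69.44\max_{y\in I}\big(3.75\,s(y)+0.68\cdot1.446\,y\big)<330 .
\]
Thus case (a) holds for $\epsilon\le2.7\cdot10^{-3}$.

If the albedo in $F$ is replaced by a step function, then $h(0.2)<-1.28$ and $h(0.3)>1.35$. This replacement changes $h$ by at most $\gamma Js(0)(\log2)/M<1.15$. So there is an equilibrium with $x_*\in(0.2,0.3)$, the big ice cap. By \eqref{rho}, $h'(x_*)>-16+17.2>0$. Finally $p>316.8$, $q>120$ and $r<10.2$, so the bracket in \eqref{flip} exceeds $390$. Lemma \ref{obstruction} applies for $\epsilon\ge5.2\cdot10^{-3}$.
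\end{proof}

The value $\epsilon=10^{-2}$, listed for the animations in \cite{wid}, is therefore too large for the map with a one year step. For the flow it is covered by part 1 of Theorem \ref{main}.

\section{Concluding Discussion}\label{dir}

\subsection{Conclusion}
The reduction of the Budyko model to its ice line does not require a separation of time scales. In continuous time it holds globally for all parameter values, and the model has no sustained oscillations. The map can lose the reduction through period doubling, which is an effect of the finite time step. For a steep albedo, the largest constant that can bound $\epsilon\ell$ for every choice of $T_c$ is $1+a=2-(B+C)/R$.

\subsection{Future Directions}
Our threshold for the map is sharp only as $M\to\infty$, and we have not computed $M_0$. The exact threshold for fixed $M$ and $T_c$ remains open. For the standard parameters it lies between $2.7\cdot10^{-3}$ and $5.2\cdot10^{-3}$. It would also be interesting to treat the discontinuous albedo, for which the cone $\mathcal K$ degenerates, and diffusive transport, for which \eqref{powers} is not available.

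\end{document}
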